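\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\irr}{\mathrm{irr}}
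\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ang}[1]{\langle#1\rangle}

\begin{document}

\title[Adjoint torsion and the different]{Adjoint Reidemeister torsion and the different of the trace ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed non-Haken 3-manifold and $T_\rho(M)$ the adjoint Reidemeister torsion of an irreducible $\mathit{SL}(2,\mathbb{C})$-representation.
We prove that $8T_\rho(M)$ is an algebraic integer, and that $2T_\rho(M)$ is one when $|H_1(M)|$ is odd.
When $M$ is nondegenerate, $\sum_\rho f(\rho)/2T_\rho(M)$ is an integer for every integral polynomial $f$ in traces, and for a homology sphere $2T$ generates the different of the trace ring.
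Together with the analogous results for knots, this proves the integrality conjectures of Benini--Gang--Pando Zayas and Gang--Kim--Yoon, in every genus, for nondegenerate non-Haken $\mathbb{Z}/2$-homology spheres and for small knots away from boundary slopes.
Integrality fails at boundary slopes, and this answers a question of Kitano and Nozaki.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $M$ be a closed oriented 3-manifold and let $X^\irr(M)$ be the set of conjugacy classes of irreducible representations $\rho\colon\pi_1(M)\to\SL(2,\C)$.
Each $\rho$ has a Reidemeister torsion $\tau_\rho(M)$ with coefficients in $\C^2$ and an \emph{adjoint torsion} $T_\rho(M)$ with coefficients in $\g=\mathfrak{sl}_2$.
Both are set to $0$ when the twisted homology is non-zero.
If $X^\irr(M)$ is finite, they are algebraic numbers.
Kitano and Nozaki~\cite{KiNo22} found that $\tau_\rho(M)$ is an algebraic integer for most Seifert fibered spaces and many surgeries on the figure-eight knot, and they asked how general this is.

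For the adjoint torsion, physics predicts more.
Benini, Gang, and Pando Zayas~\cite{BGP20} interpret
\[
I_g(M)=\sum_{[\rho]\in X^\irr(M)}\bigl(2T_\rho(M)\bigr)^{g-1}\qquad(g\geq 0)
\]
as the index of a field theory on the product of a circle and a surface of genus $g$, so that it should be an integer.
For $g\geq1$ this amounts to $2T_\rho(M)$ being algebraic integers.
For $g=0$ it is a different kind of statement, because the numbers $2T_\rho(M)$ are usually not units and their denominators have to cancel.
Wakijo~\cite{Wak} studied these sums for surgeries on the figure-eight knot.

In this paper we prove the prediction in the absence of incompressible surfaces and identify its arithmetic source.
By \emph{non-Haken} we mean irreducible and without two-sided incompressible surfaces; then $X^\irr(M)$ is finite.
We call $M$ \emph{nondegenerate} if $H^1(M;\g_\rho)=0$ for all irreducible and all diagonal $\rho$.
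For an integral homology sphere this only says that $I_0(M)$ is defined.
The \emph{trace ring} $A(M)$ is the ring of functions on $X^\irr(M)$ generated over $\Z$ by the functions $[\rho]\mapsto\tr\rho(h)$, $h\in\pi_1(M)$.

\begin{theorem}\label{thm:closed}
Let $M$ be a closed oriented non-Haken $3$-manifold and put $r=\dim H^1(M;\Z/2)$.
\begin{enumerate}
\item For every irreducible $\rho$, the number $2^{1+\min(r,2)}\,T_\rho(M)$ is an algebraic integer.
\item If $M$ is nondegenerate, then
\[
\sum_{[\rho]\in X^\irr(M)}\frac{f(\rho)}{2T_\rho(M)}\in\Z\qquad\text{for every } f\in A(M).
\]
\end{enumerate}
In particular, $I_g(M)\in\Z$ for all $g\geq0$ if $M$ is also a nondegenerate $\Z/2$-homology sphere.
\end{theorem}

The constants $2$, $4$, $8$ in (1) are optimal (Example~\ref{ex:spherical}).
For integral homology spheres, (2) can be sharpened to an equality.
Let $A^\vee$ denote the dual lattice of $A=A(M)$ in $A\otimes\Q$ for the form $(f,f')\mapsto\sum_\rho f(\rho)f'(\rho)$, that is, the inverse different.

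\begin{theorem}\label{thm:different}
Let $M$ be a nondegenerate non-Haken integral homology $3$-sphere.
Then the function $2T\colon[\rho]\mapsto 2T_\rho(M)$ belongs to $A$ and generates its different:
\[
A^\vee=(2T)^{-1}A,\qquad \prod_{[\rho]}2T_\rho(M)=\pm\disc A.
\]
\end{theorem}

Thus $f\mapsto\sum_\rho f(\rho)/2T_\rho(M)$ makes $A$ a Frobenius algebra over $\Z$, and $I_g(M)$ is the genus $g$ partition function of the associated two-dimensional topological field theory.
It also follows that complex torsions control representations in positive characteristic.

\begin{corollary}\label{cor:modp}
Let $M$ be as in Theorem~\ref{thm:different}.
\begin{enumerate}
\item $2T_\rho(M)$ lies in the different of the trace field of $\rho$.
\item For a prime $p$, the number of conjugacy classes of irreducible representations $\pi_1(M)\to\SL(2,\overline{\F}_p)$ is at most $|X^\irr(M)|$. Equality holds if and only if $p$ does not divide $\prod_\rho 2T_\rho(M)$.
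\end{enumerate}
\end{corollary}

We next consider a knot $K$ in an integral homology sphere, with exterior $E$, meridian $\mu$ and longitude $\lambda$.
Here the adjoint torsion $T_\rho(E,\gamma)$ depends on a slope $\gamma=\mu^a\lambda^b$.
Put $d_\gamma=2$ if $a$ is odd and $d_\gamma=1$ if $a$ is even.
Gang, Kim, and Yoon~\cite[Conjecture~3.1]{GKY21} conjectured that the sum below is a polynomial with integer coefficients.
We call $K$ \emph{small} if $E$ is irreducible and has no closed essential surface.
We call $K$ \emph{regular} if $\dim H^1(E;\g_\rho)=1$ for all but finitely many $[\rho]\in X^\irr(E)$, which is the usual condition for the torsion to be defined generically.

\begin{theorem}\label{thm:knot}
Let $K$ be a small regular knot in an integral homology $3$-sphere, and let $\gamma$ be a slope which is not a boundary slope.
For every $g\geq0$ there is a polynomial $I_g\in\Z[z]$ such that, for generic $z\in\C$,
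\[
\sum_{[\rho]\in X^\irr(E),\ \tr\rho(\gamma)=z}\bigl(d_\gamma T_\rho(E,\gamma)\bigr)^{g-1}=I_g(z).
\]
If $d_\gamma=2$, then $I_g\in\Z[z^2]$.
\end{theorem}

The meridian of a non-trivial small knot in $S^3$ is never a boundary slope~\cite[Theorem~2.0.3]{CGLS87}, so it is always covered.
The conjecture was recently proved for torus knots by Terashima and Yamaguchi~\cite{TeYa26}, and for twist knots with $\gamma=\mu$ by Tange, Terashima, and Yamaguchi~\cite{TTY26}.
Both proofs use explicit formulas for the torsion.

The hypotheses on surfaces cannot be dropped.
Let $J(2,2l)$ be the twist knot, with $J(2,4)=5_2$ and $J(2,6)=7_2$ as in \cite{KiNo22}.

\begin{theorem}\label{thm:twist}
Let $l\geq2$ and let $M_l$ be the result of surgery on $J(2,2l)$ along the boundary slope $-4l-2$.
There are an irreducible representation $\rho$ of $\pi_1(M_l)$ over $\overline{\Q}$ and a $2$-adic valuation $v$, with $v(2)=1$, such that
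\[
v(T_\rho(M_l))=4-2l,\qquad v(\tau_\rho(M_l))=\tfrac52-l.
\]
\end{theorem}

Hence no fixed multiple of the adjoint torsion is integral for all Haken manifolds.
Kitano and Nozaki~\cite[Section~3.2]{KiNo22} asked whether $\tau_\rho(S^3_{p/q}(K))$ is an algebraic integer whenever $\dim X^\irr(E)=1$.
Taking $l\geq3$, we see that the answer is no.

Let us mention some further related work.
Morifuji and Tran~\cite{MoTr26} extended the results of \cite{KiNo22} on Seifert fibered spaces to $\SL(n,\C)$.
The idea of reading $1/T_\rho$ as a residue is due to \cite{GKY21} and Yoon~\cite{Yoo22}, who applied it to explicit equations over $\C$.
March\'e and Yoon~\cite{MaYo25} relate torsions of two-bridge knots to signatures of topological field theories.
Adjoint homology of deformations of knot group representations is studied, by analogy with Selmer modules, in \cite{KMTT23}.
We use two new ingredients.
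The first is a count of derivations of the quaternion order generated by $\rho$ (Section~\ref{sec:integers}).
The second is a residue class over $\Z$ on the scheme of representations with a cyclic vector, which remains smooth where $\rho$ becomes reducible modulo a prime (Section~\ref{sec:inverse}).
We do not prove the further prediction that $I_0$ vanishes for hyperbolic manifolds; see Problem~\ref{prob}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\pi$ is the fundamental group of the manifold under discussion.
We write $\OO$ for a discrete valuation ring, $F$ for its fraction field, $v$ for its valuation, and $\ell$ for the length of $\OO$-modules, so that $\ell(\OO/a)=v(a)$.

\subsection{Adjoint Reidemeister torsion}
We use the convention of \cite{KiNo22, Tur01}.
A chain complex with bases $\mathbf{c}_i$ and homology bases $\mathbf{h}_i$ has torsion $\prod_i\det[\bb_i\mathbf{h}_i\tilde{\bb}_{i-1}/\mathbf{c}_i]^{(-1)^{i+1}}$, where $\bb_i$ is a basis of the boundaries and $\tilde{\bb}_i$ is a lift of it.
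The sign of the adjoint torsion is fixed by a homology orientation.
Every sign $\pm$ below is independent of $\rho$, so this choice will play no role.
The torsion commutes with field automorphisms.

If the based complex is defined over $\OO$ and the $\mathbf{h}_i$ are integral classes, then the valuation of the torsion is
\begin{equation}\label{eq:length}
\sum_i(-1)^{i+1}\,\ell\bigl(H_i/\OO\mathbf{h}_i\bigr).
\end{equation}
Our manifolds have Euler characteristic $0$, so we may apply this with any $\pi$-invariant lattice in the coefficient module.

We also need the torsion in terms of the cochain complex $(C^*,d^*)$ with coefficients in $\g_\rho$, for a cell structure with one $0$-cell and at most one $3$-cell.
Let $b^0$ be a $\Z$-basis of $\g=C^0$, let $b^i$ be a basis of a complement to $\ker d^i$ for $i\geq1$, and let brackets denote determinants in the cellular bases.
For a closed manifold and acyclic $\rho$,
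\begin{equation}\label{eq:closed}
\frac{1}{T_\rho(M)}=\pm\frac{[d^0b^0,b^1]\,[d^2b^2]}{[d^1b^1,b^2]}.
\end{equation}

For a knot exterior, suppose that $\rho$ is irreducible, that $\dim H^1(E;\g_\rho)=1$, and that $\rho(\pi_1\partial E)$ is not central.
Let $H\in\g$ span the line fixed by $\pi_1\partial E$.
Following Porti~\cite{Por97}, $T_\rho(E,\gamma)$ is the torsion for the homology bases $H\otimes\gamma$ and $H\otimes\partial E$.
We set it equal to $0$ if $H\otimes\gamma=0$; it is then linear in $\gamma\in H_1(\partial E;\Z)$.
Replace $E$ by a two-dimensional spine.
If the cocycles $\xi$ and $\eta$ span $H^1$ and $H^2$, then
\begin{equation}\label{eq:knot}
\frac{\ang{\xi,H\otimes\gamma}}{T_\rho(E,\gamma)}=\pm\frac{[d^0b^0,\xi,b^1]\,\ang{\eta,H\otimes\partial E}}{[d^1b^1,\eta]},
\end{equation}
where the pairing comes from the trace form of $\g$.

\subsection{Representations over valued fields}
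The following is the standard consequence of the action of $\SL(2,F)$ on its tree; see \cite{Bas80, CuSh83} and \cite[Section~1.3]{CGLS87}.
The field $F$ may have any characteristic.

\begin{lemma}\label{lem:lattice}
A representation $\rho\colon\pi\to\SL(2,F)$ preserves a lattice in $F^2$ in each of the following cases.
\begin{enumerate}
\item The manifold is closed and non-Haken.
\item It is the exterior of a small knot, and $\tr\rho(\gamma)\in\OO$ for a slope $\gamma$ which is not a boundary slope.
\end{enumerate}
\end{lemma}

Indeed, an action without a fixed vertex yields an essential surface.
In case (2), $\gamma$ fixes a vertex, so the surface can be chosen closed or with boundary slope $\gamma$.
It follows that in case (1) all traces of complex representations are algebraic integers, and $X^\irr(M)$ is finite.

The next lemma is a form of Ribet's lemma~\cite{Rib76}.

\begin{lemma}\label{lem:ribet}
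Suppose that $H_1(\pi;\Z)$ is cyclic and that $\OO$ has algebraically closed residue field.
Let $\rho\colon\pi\to\SL(2,\OO)$ be absolutely irreducible over $F$.
Then there is an invariant lattice whose reduction $\bar\rho$ has only scalar endomorphisms.
\end{lemma}

\begin{proof}
The $\OO$-span of $\rho(\pi)$ has rank $4$, so the fixed subtree is bounded.
At an extremal vertex of it, $\bar\rho$ has at most one invariant line.
If $\bar\rho$ has a non-scalar endomorphism, it therefore has a non-zero nilpotent one.
Then $\rho(\pi)$ lies in the group of matrices which reduce to $\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$, and this group is residually nilpotent.
Since $H_1(\pi)$ is cyclic, $[\pi,\pi]=[\pi,[\pi,\pi]]$.
Hence $\rho(\pi)$ is abelian, a contradiction.
\end{proof}

\subsection{Quaternion orders}
We recall the parametrization of Gross and Lucianovic~\cite{GrLu09}; see also \cite[Chapter~22]{Voi21}.
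Let $R$ be a quaternion ring over a local ring $\Lambda$, for instance an $\OO$-order in $M_2(F)$.
Every basis of $R/\Lambda$ has a unique lift $e_1,e_2,e_3$ such that, for cyclic permutations $(i,j,k)$,
\[
e_i^2=b_ie_i-a_ja_k,\qquad e_je_k=a_i(b_i-e_i).
\]
Every $q=(a_1,a_2,a_3,b_1,b_2,b_3)$ occurs.
A change of basis acts on $q$ through a linear representation of $\GL_3$ defined over $\Z$, and the stabilizer of $q$ is the automorphism group of $R$.
Over an algebraically closed field, $R$ is a matrix algebra if and only if
\[
\Delta=4a_1a_2a_3+b_1b_2b_3-a_1b_1^2-a_2b_2^2-a_3b_3^2
\]
is non-zero.

\begin{lemma}\label{lem:order}
Let $F$ have characteristic $0$, let $R\subset M_2(F)$ be an order, and put $L=R/\OO$ and $D=L\otimes F/\OO$.
Let $\ad\colon D\to\Der_\OO(R,R\otimes F/\OO)$ be the map giving the inner derivations. Then
\[
\ell(L/[L,L])=v(2\Delta),\qquad \ell(\coker\ad)-\ell(\ker\ad)=v(\Delta).
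\]
\end{lemma}

\begin{proof}
Applying the standard involution to $e_je_k=a_i(b_i-e_i)$ gives
\[
[e_j,e_k]\equiv-(2a_ie_i+b_ke_j+b_je_k)\pmod{\OO}.
\]
The determinant of these three vectors is $-2\Delta$, which proves the first formula.

Consider the complex of free modules of ranks $3$, $9$, $6$,
\[
\mathcal{C}\colon\quad L\xrightarrow{\ \ad\ }\End(L)\xrightarrow{\ \sigma\ }\OO^6,
\]
where $\sigma(X)$ is the infinitesimal action of $X$ on $q$.
It is a specialization of a complex over the polynomial ring $\Z[q]$, in which both maps are linear in $q$.
Over an algebraically closed field with $\Delta\neq0$, the stabilizer of $q$ is the smooth group scheme $\PGL_2$.
So $\ad$ is injective with image $\ker\sigma$, and the complex is exact.
The determinant of the universal complex is therefore a unit of $\Z[q][1/\Delta]$, and it is homogeneous of degree $6-3=3$.
Since $\Delta$ is irreducible of degree $3$, this determinant is $\pm\Delta$.
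Hence $\ell(H^2\mathcal{C})-\ell(H^1\mathcal{C})=v(\Delta)$.

Finally, a derivation of $R\otimes\OO/a$ is an automorphism over the dual numbers which reduces to the identity.
Thus $\Der_\OO(R,R\otimes F/\OO)$ is the kernel of $\sigma\otimes F/\OO$.
It follows that $\ker\ad=H^0(\mathcal{C}\otimes F/\OO)\cong H^1\mathcal{C}$ and $\coker\ad=H^1(\mathcal{C}\otimes F/\OO)\cong H^2\mathcal{C}$.
\end{proof}

\section{Adjoint torsion and algebraic integers}\label{sec:integers}
In this section we prove Theorem~\ref{thm:closed}(1) and the cases $g\geq1$ of Theorem~\ref{thm:knot}.

\subsection{The proof of Theorem~\ref{thm:closed}(1)}
By Lemma~\ref{lem:lattice}, it is enough to prove the following statement, which allows Haken manifolds.

\begin{proposition}\label{prop:closed}
Let $M$ be a closed oriented $3$-manifold, and let $\rho$ be an irreducible representation whose traces are algebraic integers.
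Then $2^{1+\min(r,2)}T_\rho(M)$ is an algebraic integer.
\end{proposition}

\begin{proof}
We may assume that $\g_\rho$ is acyclic and that $\rho$ is defined over a number field.
Let $F$ be a completion of this field at a finite place.
The $\OO$-span $R$ of $\rho(\pi)$ is an order in $M_2(F)$, and $L=R/\OO$ is an invariant lattice in $M_2(F)/F\cong\g_\rho$.
Put $D=L\otimes F/\OO$.

Poincar\'e duality and acyclicity give $H_i(M;L)\cong H^{2-i}(M;D)$ for $i=1,2$, and $H_3(M;L)=0$.
The identity $hxh^{-1}-x=[h,xh^{-1}]$ gives $H_0(M;L)=L/[L,L]$.
By \eqref{eq:length} and Lemma~\ref{lem:order},
\begin{equation}\label{eq:vT}
v(T_\rho(M))=\ell(H^1(\pi;D))-\ell(H^0(\pi;D))-v(2\Delta).
\end{equation}

Define $\iota\colon\Der_\OO(R,R\otimes F/\OO)\to Z^1(\pi;D)$ by
\[
\iota(\partial)(h)=\partial(\rho(h))\,\rho(h)^{-1}\quad\text{modulo scalars},
\]
and put $\Phi=\ker\iota$.
Since $\iota\circ\ad$ is minus the coboundary map, there is an exact sequence
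\[
0\to\ker\ad\to H^0(\pi;D)\to\Phi\to\coker\ad\to H^1(\pi;D).
\]
Together with Lemma~\ref{lem:order} and \eqref{eq:vT}, this gives
\[
v(T_\rho(M))\geq-v(2)-\ell(\Phi).
\]

It remains to show that $\ell(\Phi)\leq\min(r,2)\,v(2)$.
An element $\partial\in\Phi$ satisfies $\partial(\rho(h))=\phi(h)\rho(h)$ for a homomorphism $\phi\colon\pi\to F/\OO$, which determines $\partial$.
Choose a basis $h_0=1,h_1,h_2,h_3$ of $R$ from $\rho(\pi)$, and write $\partial h_i=\phi_ih_i$; note that $\phi_0=0$.
Applying $\partial$ to $h_i^2-(\tr h_i)h_i+1=0$ gives $\phi_i(2h_i-\tr h_i)=0$, so $2\phi_i=0$.
Thus $2\partial=0$, and $\Phi$ embeds in $\Hom(\pi,\frac12\OO/\OO)$, which has length $r\,v(2)$.

Next write $h_1h_2=\sum_kc_kh_k$.
Some $c_k$ is a unit, because $h_1h_2$ is invertible in $R$.
Applying $\partial$ gives $\phi_1+\phi_2=\phi_k$ for this $k$.
So $\partial$ is determined by two of $\phi_1,\phi_2,\phi_3$, and $\ell(\Phi)\leq2v(2)$.
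\end{proof}

\begin{example}\label{ex:spherical}
For a Seifert fibered space with three singular fibers of orders $a_i$, we have $|T_\rho|=\prod_i a_i/(4\sin^2\theta_i)$ for suitable multiples $\theta_i$ of $\pi/a_i$; see \cite{CQW23}.
The quotients of $S^3$ by the subgroups of $\mathit{SU}(2)$ of types $(2,3,3)$, $(2,2,3)$, $(2,2,2)$ have $r=0,1,2$ and $|T_\rho|=\frac12,\frac14,\frac18$.
So the constants cannot be improved.
\end{example}

\subsection{The proof of Theorem~\ref{thm:knot} for $g\geq1$}

\begin{proposition}\label{prop:knot}
Let $E$ be a knot exterior in an integral homology sphere, and let $F$ have characteristic $0$.
Let $\rho\colon\pi\to\SL(2,\OO)$ be absolutely irreducible over $F$, with $\dim H^1(E;\g_\rho)=1$.
Suppose that some peripheral element has trace different from $0$ and $\pm2$.
Then $d_\gamma T_\rho(E,\gamma)\in\OO$ for every slope $\gamma$.
\end{proposition}

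\begin{proof}
By linearity in $\gamma$, it suffices to show that $2T_\rho(E,\mu)$ and $T_\rho(E,\lambda)$ lie in $\OO$.
We may assume that the torsion in question is non-zero.

For the meridian, extend $\OO$ so that its residue field is algebraically closed, and choose a lattice as in Lemma~\ref{lem:ribet}.
Let $L=M_2(\OO)$, so that $L\otimes F=\g_\rho\oplus F$.
The commutant of $\pi_1\partial E$ in $L$ has the form $\OO\oplus\OO e$, and we take $H=2e-\tr e$.
The torsion of $E$ with trivial coefficients is $\pm1$.
Hence $\pm T_\rho(E,\mu)$ is the torsion with coefficients in $L\otimes F$ for the bases
\[
\mathbf{h}_0=1\otimes\mathrm{pt},\qquad \mathbf{h}_1=(H\otimes\mu,\ 1\otimes\mu),\qquad \mathbf{h}_2=H\otimes\partial E.
\]
We evaluate the three terms of \eqref{eq:length}.

Since $\bar\rho$ has only scalar endomorphisms, $H_0(E;L)$ is cyclic, and the trace identifies it with $\OO$.
So the term of degree $0$ has length $v(2)$.

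For the same reason, $H_2(E,\partial E;L)\cong H^1(E;L)$ is torsion free.
Hence the image of $H_2(\partial E;L)=\OO\oplus\OO e$ is saturated in the free rank one module $H_2(E;L)$.
As $1\otimes\partial E=0$, the class $e\otimes\partial E$ is a generator, and $\mathbf{h}_2$ is twice this class.
So the term of degree $2$ has length $v(2)$.

Finally, $\mathbf{h}_1$ spans the same module as $(2e\otimes\mu,\ 1\otimes\mu)$, so the term of degree $1$ has length at least $v(2)$.
Altogether $v(T_\rho(E,\mu))\geq-v(2)$.

For the longitude we use Yamaguchi's theorem~\cite{Yam08}: $T_\rho(E,\lambda)$ is, up to sign, the derivative at $t=1$ of the twisted Alexander invariant
\[
\Delta^{\Ad}(t)=\frac{N(t)}{\det(t\Ad\rho(\mu)-1)},
\]
where $N(t)\in\OO[t^{\pm1}]$ is a minor of the Fox matrix.
This invariant is a Laurent polynomial over $F$ if $[\pi,\pi]$ fixes no non-zero vector of $\g_\rho$.
If it did fix one, $\rho(\pi)$ would normalize a torus.
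Then $\tr\rho(\mu)=0$ and $\rho(\lambda)=\pm1$, contrary to the hypothesis on peripheral traces.
The denominator is monic with unit constant term, so $\Delta^{\Ad}(t)\in\OO[t^{\pm1}]$ and $T_\rho(E,\lambda)\in\OO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knot} for $g\geq1$]
By Lemma~\ref{lem:lattice}(2), $\tr\rho(\gamma)$ has finite fibers on the character variety.
Let $z$ be an indeterminate.
The irreducible representations over $\overline{\Q(z)}$ with $\tr\rho(\gamma)=z$ then form finitely many conjugacy classes, permuted by the Galois group.
They specialize to the representations over a generic complex value of $z$.

Such a $\rho$ is defined over a finite extension $F$ of $\Q(z)$.
By Lemma~\ref{lem:lattice}(2) and Proposition~\ref{prop:knot}, $d_\gamma T_\rho(E,\gamma)$ lies in every discrete valuation ring of $F$ containing $\Z[z]$.
So it is integral over $\Z[z]$.
The power sums of these elements lie in $\Q(z)$, and hence in $\Z[z]$.

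If $a$ is odd, twisting $\rho$ by the non-trivial character $\pi\to\{\pm1\}$ preserves $\g_\rho$ and changes the sign of $\tr\rho(\gamma)$.
Thus the sum is an even function of $z$, for every $g\geq0$.
\end{proof}

\section{Sums of inverse torsions}\label{sec:inverse}
We treat Theorem~\ref{thm:closed}(2) and the case $g=0$ of Theorem~\ref{thm:knot} together, and refer to them as the \emph{closed case} and the \emph{knot case}.
In the closed case we take a cell structure with one $0$-cell and one $3$-cell, and in the knot case a spine with one $0$-cell.
This gives a presentation
\[
\pi=\ang{x_1,\dots,x_n\mid r_1,\dots,r_m},
\]
with $m=n$ in the closed case and $m=n-1$ in the knot case.

\subsection{Representations with a cyclic vector}
Let $Y$ be the scheme over $\Z$ classifying the following data: a rank two bundle $\VV$, automorphisms $x_1,\dots,x_n$ of determinant $1$, and a section $u$ such that the sections $u\wedge x_iu$ generate $\det\VV$.
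This is a noncommutative Hilbert scheme in the sense of Nori and Van den Bergh~\cite{VdB88}.

Where $u\wedge x_iu$ is a generator, we may use $(u,x_iu)$ as a basis.
So $Y$ is covered by $n$ copies of $\mathbb{A}^1\times\SL_2^{n-1}$, and it is smooth of relative dimension $3n-2$.
Equivalently, $Y$ is the free quotient by $\PGL_2$ of the open set in $\SL_2^n\times\PP^1$ where the point of $\PP^1$ is not fixed by all $x_i$.
The bundle $\VV$ pulls back to $\OO(1)^{\oplus2}$, so $\det\VV^{-1}$ pulls back to $\omega_{\PP^1}$.

Take the invariant volume form of $\SL_2^n$ over $\Z$, and contract with a $\Z$-basis of $\mathfrak{pgl}_2$.
This gives an isomorphism $\det\VV^{-1}\cong\omega_Y$.
Hence the extension
\[
0\to\OO_Y\xrightarrow{u}\VV\to\det\VV\to0
\]
defines a class $\varepsilon\in H^1(Y,\omega_Y)$.
On each $\PP^1$ it is the class of the Euler sequence, which has trace $\pm1$.

Let $Z\subset Y$ be the closed subscheme defined by $r_1=\dots=r_m=1$.
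In the closed case put $B=\Spec\Z$.
In the knot case put $B=\Spec\Z[z]$, represent $\gamma$ by a word in the $x_i$, and map $Y$ to $B$ by $z=\tr\gamma$.

\begin{lemma}\label{lem:proper}
The scheme $Y$ is separated, and $Z$ is proper over $B$.
\end{lemma}

\begin{proof}
We use the valuative criteria.
An extension of an $F$-point of $Y$ to $\OO$ is an invariant lattice in $F^2$ which contains $u$ and is generated by it.
So it must be the $\OO$-span of the orbit of $u$, and it is unique.

For an $F$-point of $Z$ lying over an $\OO$-point of $B$, Lemma~\ref{lem:lattice} shows that this span is finitely generated.
It has rank two since $u$ is cyclic.
So it is a lattice, and it gives the required extension.
\end{proof}

Put $e=3n-2$ in the closed case and $e=3n-3$ in the knot case, so that $e=\dim Y-\dim B$.
Grothendieck duality~\cite{Har66, Con00} now provides a trace map
\begin{equation}\label{eq:trace}
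\operatorname{Tr}\colon H^e_Z(Y,\omega_Y)\longrightarrow H^0(B,\omega_B)=\Z\ \text{ or }\ \Z[z]\,dz.
\end{equation}
It commutes with base change to $\C$ and with restriction to open sets of $B$.
It is additive over the connected components of $Z$, compatible with integration along smooth proper fibers, and given by the Grothendieck residue at isolated points.

\subsection{The residue class}
Let $\GG=\SL(\VV)$, a smooth group scheme over $Y$, and let $\OO_1$ be the structure sheaf of its identity section.
The conormal bundle of this section has determinant $\Lambda^3\mathfrak{sl}(\VV)^*\cong\OO_Y$, trivialized by a $\Z$-basis of $\mathfrak{sl}_2$.

A word $w$ in the $x_i$ is a section of $\GG$.
We write $\KK_w=\mathbf{L}w^*\OO_1$; locally this is the Koszul complex on three equations for $w=1$.
We use derived objects because in characteristic $2$ these equations cannot be chosen invariantly under conjugation.
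Put
\[
\KK=\KK_{r_1}\otimes^{\mathbf{L}}\dots\otimes^{\mathbf{L}}\KK_{r_m}.
\]
Its cohomology is supported on $Z$.
The fundamental classes of the identity sections give a morphism
\begin{equation}\label{eq:fund}
\KK\to\OO_Y[3m].
\end{equation}

Suppose that $w=w_1\cdots w_k$ in the free group, where each $w_i$ is conjugate to some $r_j^{\pm1}$.
Conjugation and inversion preserve the identity section, so $\KK_{w_i}\cong\KK_{r_j}$.
Multiplication $\GG^k\to\GG$ also preserves it, which gives $\KK_w\to\bigotimes_i\KK_{w_i}$.
Using the products $\KK_{r_j}\otimes^{\mathbf{L}}\KK_{r_j}\to\KK_{r_j}$, we obtain a morphism
\begin{equation}\label{eq:word}
\KK_w\to\KK.
\end{equation}
Locally it is the map of Koszul complexes obtained by expressing the equations for $w=1$ through those for the $r_j=1$.
At a point $\rho$ of $Z$, the matrix of this expression is the map $C^2\to\g$ which evaluates a cochain on the $2$-chain described by $w_1\cdots w_k$.

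We now define a morphism $\beta\colon\OO_Y[c]\to\KK$, where $c=3$ in the closed case and $c=1$ in the knot case.

\emph{Closed case.}
The attaching map of the $3$-cell is represented by an identity among relators, that is, a product $w=w_1\cdots w_k$ which is trivial in the free group.
The lowest cohomology sheaf of $\KK_w=\mathbf{L}1^*\OO_1$ is $\Lambda^3\mathfrak{sl}(\VV)^*\cong\OO_Y$, in degree $-3$.
This gives $\OO_Y[3]\to\KK_w$, and $\beta$ is its composite with \eqref{eq:word}.
Locally $\beta$ is a product of three Koszul $1$-cycles, whose values at $\rho\in Z$ are the components of $d^2\colon C^2\to\g$.

\emph{Knot case.}
Let $\delta$ be a word such that $\gamma,\delta$ is a basis of $\pi_1\partial E$.
The boundary torus expresses $w=\delta\gamma\delta^{-1}\gamma^{-1}$ as a product $w_1\cdots w_k$.
The function $h\mapsto\tr(h\gamma)-\tr\gamma$ on $\GG$ vanishes on the identity section, so its Koszul complex maps to $\OO_1$.
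It also vanishes on the section $w$.
Pulling back by $w$ therefore gives $\OO_Y\oplus\OO_Y[1]\to\KK_w$.
Restricting to $\OO_Y[1]$ and composing with \eqref{eq:word}, we get $\beta$.
It is a Koszul $1$-cycle whose value at $\rho\in Z(\C)$ is
\[
\eta\mapsto\pm\ang{\eta,H\otimes\partial E},\qquad H=\rho(\gamma)-\tfrac12\tr\rho(\gamma).
\]

In both cases $3m-c=e-1$.
Since $\KK$ is supported on $Z$, the composite of $\beta$ and \eqref{eq:fund} defines a class
\[
\theta\in H^{e-1}_Z(Y,\OO_Y).
\]
A polynomial $f$ in traces with integer coefficients is a regular function on $Y$, so we can apply \eqref{eq:trace} to $f\,\theta\cup\varepsilon$.

\begin{proposition}\label{prop:residue}
In the closed case, and for generic $z$ in the knot case, we have respectively
\[
\operatorname{Tr}(f\,\theta\cup\varepsilon)=\pm\sum_{[\rho]}\frac{f(\rho)}{2T_\rho(M)},\qquad
\operatorname{Tr}(f\,\theta\cup\varepsilon)=\pm\sum_{\tr\rho(\gamma)=z}\frac{f(\rho)}{2T_\rho(E,\gamma)}\,dz,
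\]
where the sums run over irreducible representations.
\end{proposition}

\begin{proof}
We work over $\C$, and in the knot case we remove finitely many values of $z$.
Let $s$ denote local equations for $r_1=\dots=r_m=1$.
Their differential at $\rho$ is $d^1\colon C^1\to C^2$.

We first show that reducible representations contribute nothing.
In the closed case, nondegeneracy implies that a reducible $\rho$ is diagonal.
It is non-central if it has a cyclic vector, and then it gives an isolated point of $Z$.
Here $H^2(M;\g_\rho)=0$ and $\dim H^3(M;\g_\rho)=1$, so $\coker d^1$ has dimension $2$.
All but two of the functions $s$ are thus independent, and the cohomology of $\KK$ lies in degrees $\geq-2$ near this point.
Hence $\beta$ vanishes there.

In the knot case $\gamma\neq\lambda$, since $\lambda$ is a boundary slope.
So for generic $z$, the squared eigenvalues of $\rho(\mu)$ for a reducible $\rho$ are not roots of the Alexander polynomial and are different from $1$.
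Then $\rho$ is diagonal and $d^1$ is surjective.
Thus $\KK$ has cohomology only in degree $0$ near these points, and again $\beta$ vanishes.
In both cases these points form a union of connected components of $Z$.

Now let $\rho$ be irreducible.
Choose an \'etale slice $S\subset\SL_2^n$ through $\rho$, transverse to the conjugation orbits.
Locally $Y=S\times\PP^1$, and $\theta$ is pulled back from $S$.
Integration along $\PP^1$ turns $\theta\cup\varepsilon$ into $\pm\theta\,\nu$, where $\nu$ is the volume form of $\SL_2^n$ contracted with a $\Z$-basis of $\mathfrak{pgl}_2$.
The lattice $\mathfrak{sl}_2(\Z)$ has index $2$ in $\mathfrak{pgl}_2(\Z)$, so at $\rho$
\begin{equation}\label{eq:nu}
\nu=\pm\tfrac12[d^0b^0,\ \cdot\ ].
\end{equation}

By nondegeneracy or regularity, the zero scheme of $s$ in $S$ is smooth, and $d^1$ has rank $e-1=3m-c$.
After a change of frame of determinant $1$, we may therefore assume that
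\[
s=(s_1,\dots,s_{e-1},0,\dots,0),
\]
where the $s_i$ are part of a coordinate system.
The lowest cohomology sheaf of $\KK$ is generated by the product of the last $c$ Koszul generators.
Morphism \eqref{eq:fund} sends this product to the residue symbol $1/(s_1\cdots s_{e-1})$.
The coefficient of $\beta$ on it is the value of $\beta$ on the last $c$ vectors of the frame.

In the closed case, call these three vectors $b^2$, and let $b^1$ be a basis of $T_\rho S$.
The residue of $\theta\nu$ at $\rho$ is
\begin{equation}\label{eq:res}
\pm\frac{\nu(b^1)\,[d^2b^2]}{[d^1b^1,b^2]}=\pm\frac{1}{2T_\rho(M)},
\end{equation}
by \eqref{eq:closed} and \eqref{eq:nu}.

In the knot case, call the last vector $\eta$.
The Poincar\'e residue of $\theta\nu$ is a $1$-form on the curve of characters.
Its value on a tangent vector $\xi$ is
\[
\pm\frac{[d^0b^0,\xi,b^1]\,\ang{\eta,H\otimes\partial E}}{2\,[d^1b^1,\eta]}.
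\]
Since $dz(\xi)=\ang{\xi,H\otimes\gamma}$, formula \eqref{eq:knot} shows that this form is $\pm dz/2T_\rho(E,\gamma)$.
Its trace along $z$ is the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}(2) and of Theorem~\ref{thm:knot} for $g=0$]
The map \eqref{eq:trace} takes values in $\Z$ or $\Z[z]\,dz$, so Proposition~\ref{prop:residue} proves both statements.
The last assertion of Theorem~\ref{thm:closed} follows for $g=0$ from (2).
For $g\geq1$ it follows from (1), since the Galois group permutes the torsions.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:different}}
Let $M$ be as in Theorem~\ref{thm:different}.
Fix a prime $p$, and let $W$ be the ring of Witt vectors of $k=\overline{\F}_p$.
For an irreducible $\bar\rho\colon\pi\to\SL(2,k)$, let $\RR=\RR_{\bar\rho}$ be the universal ring of deformations with determinant $1$~\cite{Maz89}.
It is topologically generated over $W$ by traces~\cite{Car94}.

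\begin{lemma}\label{lem:lci}
The ring $\RR$ is finite and flat over $W$, and has the form
\[
W[[t_1,\dots,t_{3n-3}]]/(s_1,\dots,s_{3n-3}).
\]
At each point $\rho$ of $\RR$ over $\overline{\Q}_p$, the Jacobian $J=\det(\partial s_i/\partial t_j)$ is a unit multiple of $2T_\rho(M)$.
\end{lemma}

\begin{proof}
The universal deformation with a lifted cyclic vector is a point of $Z$.
By Lemma~\ref{lem:proper}, $H^0(Z,\OO_Z)$ is a finite $\Z$-module, and all traces lie in its image.
Hence $\RR$ is finite over $W$.

The deformation ring of the free group is a power series ring in $3n-3$ variables, and $\RR$ is its quotient by $3n$ equations.
We claim that $d^2$ is surjective over $k$, that is, $H_0(M;\mathfrak{sl}_2(k))=0$.
This follows from the exact sequence
\[
H_1(M;k)\to H_0(M;\mathfrak{sl}_2(k))\to H_0(M;M_2(k))\xrightarrow{\tr}k.
\]
The first group is zero, and the last map is an isomorphism by Schur's lemma.
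So the three Koszul cycles forming $\beta$ express three of the equations in terms of the others.
The remaining $3n-3$ equations, together with $p$, form a system of parameters.
They are therefore a regular sequence, which proves flatness.

Finally, apply \eqref{eq:res} with $b^1=(\partial/\partial t_j)$ and with $b^2$ the frame vectors of the three redundant equations.
Then $[d^2b^2]$ is a unit.
So is $\nu(b^1)$, because $\PGL_2$ acts freely at $\bar\rho$.
The denominator $[d^1b^1,b^2]$ is $\pm J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:different}]
Since $\pi$ is perfect, a reducible representation of $\pi$ over a field is trivial.
So by Lemma~\ref{lem:ribet}, every irreducible representation over $\overline{\Q}_p$ has irreducible reduction.
By Lemma~\ref{lem:lci} and nondegeneracy, each $\RR_{\bar\rho}$ is finite, flat and generically \'etale over $W$, and it is generated by traces.
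Distinct $\bar\rho$ have distinct characters. Therefore
\begin{equation}\label{eq:product}
A\otimes W\cong\prod_{\bar\rho}\RR_{\bar\rho}.
\end{equation}

By Tate's theorem~\cite[Appendix]{MaRo70}, the inverse different of a finite flat complete intersection is generated by $1/J$.
So the discriminant of $\RR_{\bar\rho}$ is the norm of $J$ up to a unit.
Using Lemma~\ref{lem:lci} at every prime, we get $\disc A=\pm\prod_\rho2T_\rho(M)$.

The function $2T$ is Galois equivariant, so it lies in $A\otimes\Q$.
Theorem~\ref{thm:closed}(2) says that $(2T)^{-1}A\subset A^\vee$.
These lattices have the same covolume by the formula just proved, so they are equal.
Since $1\in A^\vee$, we also get $2T\in A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modp}]
The trace field $F_\rho$ is a direct factor of $A\otimes\Q$, and its inverse different is contained in $A^\vee=(2T)^{-1}A$.
Projecting to $F_\rho$ gives (1).

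By \eqref{eq:product}, the irreducible representations over $k$ correspond to the points of $\Spec(A\otimes k)$.
This scheme has length $|X^\irr(M)|$, and it is reduced if and only if $p\nmid\disc A$.
This gives (2).
\end{proof}

\begin{example}
For $\Sigma(2,3,7)$, the three values of $2T$ are $\pm7/(4\sin^2\frac{j\pi}{7})$ with $j=1,2,3$.
Their product is $\pm49$, and $49$ is the discriminant of $\Z[2\cos\frac{2\pi}{7}]$.
Their inverses add up to $\pm1$.
\end{example}

It is predicted in \cite{BGP20, GKY21} that the genus $0$ sum vanishes for hyperbolic manifolds.
Our argument shows that it is an integer but does not compute it.

\begin{problem}\label{prob}
Let $M$ be a nondegenerate non-Haken closed hyperbolic $3$-manifold.
Is $I_0(M)=0$?
\end{problem}

\section{Surgery along a boundary slope}\label{sec:twist}
This section proves Theorem~\ref{thm:twist}.
We first collect the known formulas for the twist knot $J(2,2l)$.
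Its group is $\ang{x,y\mid w^lx=yw^l}$ with $w=yx^{-1}y^{-1}x$ and $\mu=x$.
Consider
\[
\rho(x)=\begin{pmatrix}s&1\\0&s^{-1}\end{pmatrix},\qquad
\rho(y)=\begin{pmatrix}s&0\\-t&s^{-1}\end{pmatrix},\qquad u=\tr\rho(w).
\]
Define $S_j=S_j(u)$ by $S_0=0$, $S_1=1$ and $S_{j+1}=uS_j-S_{j-1}$.
Put $X=s^{-2}$, $\kappa=S_{l-1}/S_l$ and $G=S_l(S_l-S_{l-1})$.
The non-abelian representations are parametrized by the curve
\begin{equation}\label{eq:curve}
P(s,u)=(u-X-X^{-1})\,G-1=0,\qquad t=X+X^{-1}-1-\kappa.
\end{equation}
On this curve $T_\rho(E,\mu)=\pm\frac12\,\partial P/\partial u$; see \cite{Yoo22, TTY26}.

The eigenvalue of the longitude is $L=(s^2-1+s^2t)/(s^2-1-t)$; see \cite{HoSh04}.
We orient the knot so that $l=1$ gives the trefoil with $L=-s^6$.
Substituting for $t$ gives $L=X^{-2}(1-\kappa X)/(\kappa-X)$.
The identity $1+\kappa^2-\kappa u=S_l^{-2}$ and \eqref{eq:curve} give $(1-\kappa X)(\kappa-X)=-X/G$. Hence
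\begin{equation}\label{eq:L}
L=-X^{-3}(1-\kappa X)^2\,G.
\end{equation}
Finally, Tran's formula~\cite{Tra16} for the standard torsion can be written as
\begin{equation}\label{eq:tran}
\tau_\rho(E)=2S_l+2(2-s-s^{-1})(S_1+\dots+S_{l-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Put $u=U/X$.
Then \eqref{eq:curve} becomes
\[
(U-1-X^2)\bigl(U^{2l-2}+O(X)\bigr)=X^{2l-1}.
\]
By Hensel's lemma it has a solution $U\in1+X^2\Z[[X]]$.
On this branch $S_j=X^{1-j}(1+O(X^2))$ for $j\geq1$.
So by \eqref{eq:L}, the eigenvalue of $\gamma=\mu^{-4l-2}\lambda$ is
\[
y(X)=X^{2l+1}L=-1+X+O(X^2)\in\Z[[X]].
\]

By Hensel's lemma again, $y(X)=1$ has a root $X_0\in\Z_2$ with $v(X_0)=1$.
The corresponding point of the curve is algebraic, since $y$ is non-constant on the branch.
There $t\neq0$ and $s\neq\pm1$, so $\rho$ is irreducible and $\rho(\gamma)=1$.
Thus $\rho$ is a representation of $\pi_1(M_l)$, and the core of the surgery is homotopic to $\mu^{\pm1}$.

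At this point $v(S_j)=1-j$ and $v(\partial P/\partial u)=v(G)=2-2l$.
Porti's formulas for changing the slope and for Dehn filling~\cite[Theorem~4.1]{Por97} give
\[
T_\rho(M_l)=\pm\,T_\rho(E,\mu)\cdot\frac{d\log y}{d\log s}\cdot\frac{1}{(s-s^{-1})^2}.
\]
We have $d\log y/d\log s=-2X_0\,y'(X_0)$, and $y'(X_0)$ is a unit.
The three factors therefore have valuations $1-2l$, $2$ and $1$, whose sum is $4-2l$.

By \eqref{eq:tran} and the multiplicativity of torsion,
\[
\tau_\rho(M_l)=\frac{\tau_\rho(E)}{2-s-s^{-1}}=\frac{2S_l}{2-s-s^{-1}}+2(S_1+\dots+S_{l-1}).
\]
Since $v(2-s-s^{-1})=-\frac12$, the first term has valuation $\frac52-l$ and the second has valuation $3-l$.
Hence $v(\tau_\rho(M_l))=\frac52-l$.
\end{proof}

\begin{remark}
On the same branch, $T_\rho(E,\gamma)$ has a pole of order $2l-3$ at $X=0$, while $\tr\rho(\gamma)$ tends to $-2$.
So this torsion is not integral over $\C[z]$, and some of its power sums are not polynomials in $z$.
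Boundary slopes must therefore be excluded from Theorem~\ref{thm:knot}, and from the conjecture itself.
\end{remark}

\end{document}
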